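\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tO}{\tilde{\Oh}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pa}{\mathcal{P}}

\title{Optimal Deterministic Algorithms for\\ Schulze Winners and the Schulze Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schulze method compares $m$ candidates by means of widest paths in the weighted majority graph. Given this graph, Sornat, Vassilevska Williams and Xu find all winners in expected $\Oh(m^2\log^4 m)$ time, and Arora, Eppstein and Huynh find one winner in expected $\Oh(m^2\log m)$ time. Neither algorithm ranks the remaining candidates.

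We compute all winners, and the entire Schulze ranking, in deterministic $\Oh(m^2)$ time. This is optimal, because even a randomized algorithm must read $\Omega(m^2)$ margins to find one winner. For graphs with $e$ edges given in sorted order, a second algorithm computes the ranking in $\Oh(e)$ time whenever $e\ge m^{1+\varepsilon}$. Both algorithms construct the hierarchy of strongly connected components of a weighted digraph, and in these ranges they remove the logarithmic factor from Tarjan's 1983 bound for that problem.

We also show that tabulating the outcomes of all pairwise Schulze comparisons is equivalent to Boolean matrix multiplication. This lowers the exponent of that task from $(3+\omega)/2$ to $\omega$.
\end{abstract}

\section{Introduction}

This paper determines the time needed to evaluate \emph{the Schulze method}~\cite{Sch11} once the ballots have been tallied. The tally is \emph{the weighted majority graph}, in which the edge from candidate $u$ to candidate $v$ carries the margin by which the voters prefer $u$ to $v$. Let $B(u,v)$ be the largest $t$ for which some path from $u$ to $v$ uses only edges of weight at least $t$. Candidate $u$ \emph{beats} $v$ if $B(u,v)>B(v,u)$. This relation is a strict partial order, and its maximal elements are \emph{the Schulze winners}. Removing the maximal elements repeatedly sorts all candidates into tiers, which we call \emph{the Schulze ranking}.

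For $m$ candidates, all values $B(u,v)$ can be computed in $\tO(m^{(3+\omega)/2})$ time~\cite{DP09}. Here $\omega<2.38$ is the exponent of matrix multiplication and $\tO$ hides subpolynomial factors. Sornat, Vassilevska Williams and Xu~\cite{SVX21} showed that the winners can be found without these values, in expected $\Oh(m^2\log^4 m)$ time. Arora, Eppstein and Huynh~\cite{AEH26} reduced the expected time to $\Oh(m^2\log m)$ for one winner and to $\Oh(\kappa m^2\log m)$ for all $\kappa$ winners. They also explained why their method reaches neither $\Oh(m^2)$ time nor a near-quadratic ordering of all candidates.

Three questions remain. Can the winners be found in time linear in the size of the graph? Is randomness needed? Is ranking all candidates harder than finding a winner?

\subsection{Our Contribution}

Table~\ref{tab:results} compares our bounds with the best ones that we know to have been stated.

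\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Task & Earlier bound & This paper (deterministic)\\
\midrule
One winner & $\Oh(m^2\log m)$ expected~\cite{AEH26} & $\Oh(m^2)$\\
All $\kappa$ winners & $\Oh(m^2\min\{\log^4 m,\kappa\log m\})$ expected~\cite{SVX21,AEH26} & $\Oh(m^2)$\\
Ranking & $\tO(m^{(3+\omega)/2})$~\cite{DP09,SVX21} & $\Oh(m^2)$\\
All pairwise outcomes & $\tO(m^{(3+\omega)/2})$~\cite{DP09,SVX21} & $\tO(m^{\omega})$\\
\bottomrule
\end{tabular}
\caption{Running times when the input is the weighted majority graph.}
\label{tab:results}
\end{table}

\paragraph{Observations.}
As light edges are deleted from a graph, its strongly connected components split, and together they form a tree. In Section~\ref{sec:warmup} we turn this \emph{hierarchy} into an acyclic graph on $\Oh(m)$ vertices whose reachability relation is the Schulze order. Tarjan~\cite{Tar83} computes the hierarchy of a graph with $e$ edges in $\Oh(e\log m)$ time, so this observation already gives a deterministic $\Oh(m^2\log m)$ algorithm for the ranking. The rest of the work is to remove the logarithm.

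\paragraph{New algorithms.}
Our main result answers all three questions.

\begin{theorem}\label{thm:main}
From a weighted majority graph on $m$ candidates, the set of all Schulze winners and the whole Schulze ranking can be computed deterministically in $\Oh(m^2)$ worst-case time.
\end{theorem}

The proof is in Section~\ref{sec:dense}. The algorithm uses the weights only in comparisons, so it applies to any number of voters and any measure of the strength of a link. It allows ties, and it can break them according to a prescribed order of the candidates. The idea is to split the graph at the weight where the number of components crosses $m/2$. A compressed copy of the graph lets us carry out the entire binary search for this weight in $\Oh(m^2)$ time.

The Schulze order makes sense in any weighted digraph, which following~\cite{SVX21} we call a \emph{comparison graph}. Such a graph may have far fewer than $m^2$ edges. In Section~\ref{sec:sparse} we prove the following, where $\alpha$ is the inverse Ackermann function.

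\begin{theorem}\label{thm:sparse}
Let a comparison graph have $m$ vertices and $e$ edges, given in order of weight. Its hierarchy and its Schulze ranking can be computed deterministically in time
\[
\Oh\!\left(\frac{(e+m)\log m}{\log d}\right),\qquad\text{where } d=2+\frac{e}{m\log m}.
\]
This is $\Oh(e)$ if $e\ge m^{1+\varepsilon}$ for a fixed $\varepsilon>0$. At every density, the set of winners can be computed deterministically in $\Oh((e+m)\alpha(m))$ time.
\end{theorem}

The main tool is a nested depth-first search that finds the components for $k$ thresholds in one pass over the edges.

\paragraph{Lower bounds.}
Finding a single winner requires reading $\Omega(m^2)$ margins, even with randomization (Theorem~\ref{thm:query}). Hence Theorem~\ref{thm:main} is optimal. The ranking does not record, for each pair, whether one candidate beats the other, and we determine the complexity of that task as well.

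\begin{theorem}\label{thm:bmm}
Let $\beta\ge2$. The $m\times m$ table of who beats whom can be computed from a weighted majority graph in deterministic $\Oh(m^\beta)$ time if and only if two $r\times r$ Boolean matrices can be multiplied in deterministic $\Oh(r^\beta)$ time.
\end{theorem}

\subsection{Related Work}

\paragraph{Computing the Schulze method.}
The algorithm of~\cite{SVX21} deletes edges by increasing weight and follows the components that have no incoming edge, using a randomized decremental data structure. Fujishige, Goto and Nakada~\cite{FGN26} study this elimination process and its relation to the Schwartz set. Our Lemma~\ref{lem:order} extends the same viewpoint from the winners to the whole order. The algorithm of~\cite{AEH26} is a variant of quickselect. Parallel algorithms appear in~\cite{CLP18}. We do not speed up the tallying of ballots, which~\cite{SVX21} shows to be equivalent to Dominance Product when the numbers of voters and candidates are comparable.

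\paragraph{Hierarchies of strong components.}
Tarjan's algorithm~\cite{Tar83} halves the range of weights recursively. The problem is also known as offline incremental strong connectivity, and recent work~\cite{Den26} uses the same recursion with the same logarithmic factor. We know of no earlier linear bound, even for complete digraphs.

\paragraph{Techniques.}
Both of our hierarchy algorithms use Tarjan's way of splitting an instance (Lemma~\ref{lem:split}). Searching for a bottleneck by repeated medians goes back to Camerini~\cite{Cam78}. Lemma~\ref{lem:compress} is an instance of the Four Russians method~\cite{ADKF70}; logarithmic savings of this kind for searching dense graphs are known from~\cite{FM95,CM96}. At a single threshold, our nested search is the path-based component algorithm (see~\cite{Gab00}). Proposition~\ref{prop:winners} adapts the cycle contraction used for optimum branchings~\cite{Tar77}.

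\section{Preliminaries}

Let $A$ be a set of $m\ge2$ candidates. The \emph{margin} $w(u,v)$ is the number of voters who strictly prefer $u$ to $v$ minus the number who strictly prefer $v$ to $u$. The weighted majority graph is the complete digraph on $A$ with these weights. Every antisymmetric weight function with values in $\{-2,0,2\}$ arises from some election~\cite{McG53}.

A comparison graph is any simple digraph $G$ on $A$ with real edge weights $w$. We write $e$ for its number of edges. Graphs created by our algorithms may have parallel edges. The value $B(u,v)$ is defined as in the introduction, with $B(u,v)=-\infty$ if there is no path, and $u\succ v$ means $B(u,v)>B(v,u)$.

The first tier of the Schulze ranking is the set of winners. Each later tier consists of the remaining candidates that no remaining candidate beats. Given a tie-breaking linear order $\sigma$ on $A$, the \emph{$\sigma$-ranking} instead repeatedly removes the $\sigma$-first remaining candidate that no remaining candidate beats. In both definitions $\succ$ is the order of the original graph.

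We assume that $G$ is strongly connected. Otherwise we add a Hamiltonian cycle whose edges have one common weight, smaller than all others. In $B$ this only replaces $-\infty$ by the new weight, so $\succ$ does not change.

Let $G_{\ge t}$ and $G_{>t}$ be the spanning subgraphs formed by the edges of weight at least $t$ and greater than $t$. We abbreviate strongly connected component to SCC, and write $c(\cdot)$ for the number of SCCs. The \emph{hierarchy} $\T$ of $G$ consists of all sets that are an SCC of some $G_{\ge t}$. Under inclusion it is a tree with root $A$, with the singletons as leaves, and with at most $m-1$ internal nodes. The \emph{level} $\ell(X)$ of an internal node $X$ is the largest $t$ such that $X$ is an SCC of $G_{\ge t}$. The children of $X$ are the SCCs of $G_{>\ell(X)}$ contained in $X$. Computing the hierarchy means computing this tree and its levels.

We use a RAM with $\Theta(\log m)$-bit words on which weights can be copied and compared in constant time. Logarithms are binary. We rely on the following deterministic results. SCCs~\cite{Tar72} and medians~\cite{BFPRT73} can be found in linear time. After linear preprocessing of a rooted tree, lowest common ancestors and ancestors at a given depth can be found in constant time~\cite{BF00,BF04}. Any $q\ge m$ union--find operations on $m$ elements take $\Oh(q\alpha(m))$ time~\cite{Tar75}.

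\section{Warm-up}\label{sec:warmup}

For an internal node $X$ of $\T$, let $D_X$ be the digraph on the children of $X$ that has an edge from $Y$ to $Z\ne Y$ whenever $G_{>\ell(X)}$ has an edge from $Y$ to $Z$. It is acyclic, since the children are SCCs of $G_{>\ell(X)}$.

\begin{lemma}\label{lem:order}
Let $u\ne v$ have lowest common ancestor $X$ in $\T$, and let $Y\ni u$ and $Z\ni v$ be children of $X$. Then $\min\{B(u,v),B(v,u)\}=\ell(X)$. Moreover, $u\succ v$ if and only if $D_X$ has a path from $Y$ to $Z$.
\end{lemma}
\begin{proof}
Put $\ell=\ell(X)$. The two candidates share an SCC in $G_{\ge\ell}$ but not in $G_{>\ell}$, which gives the first claim. So $u\succ v$ if and only if $u$ reaches $v$ in $G_{>\ell}$. Any such path extends to a closed walk in $G_{\ge\ell}$, and hence stays inside $X$. It therefore projects to a walk from $Y$ to $Z$ in $D_X$. Conversely, a path in $D_X$ lifts to $G_{>\ell}$, because each child is strongly connected there.
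\end{proof}

\begin{proposition}\label{prop:dag}
Given $G$ and $\T$, we can build in $\Oh(e+m)$ time an acyclic digraph $H$ on at most $3m$ vertices, including those of $A$, with the following property. For distinct $u,v\in A$, we have $u\succ v$ if and only if $u$ reaches $v$ in $H$.
\end{proposition}
\begin{proof}
Two or three ancestor queries per edge of $G$ suffice to build all the graphs $D_X$. Give each internal node $X$ two auxiliary vertices $X^-$ and $X^+$. For a leaf $X=\{u\}$ put $X^-=X^+=u$. For each child $Y$ of $X$, add the edges $(X^-,Y^-)$ and $(Y^+,X^+)$. For each edge $(Y,Z)$ of $D_X$, add the edge $(Y^+,Z^-)$.

Let $H_X$ be the subgraph induced by the vertices of $X$ and of its descendants in this construction. Edges enter $H_X$ only at $X^-$ and leave it only from $X^+$. By induction from the leaves, and since $D_X$ is acyclic, $H_X$ is acyclic and each of its vertices lies on a path from $X^-$ to $X^+$. In particular $H=H_A$ is acyclic. No path can leave $H_X$ and return to it, as $X^+$ would then reach $X^-$.

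Now take $u,v,X,Y,Z$ as in Lemma~\ref{lem:order}. A path from $u$ to $v$ stays in $H_X$ and avoids its source $X^-$ and its sink $X^+$. So it projects to a path from $Y$ to $Z$ in $D_X$. Every such path in $D_X$ lifts to a path from $u$ to $v$. Lemma~\ref{lem:order} completes the proof.
\end{proof}

\begin{corollary}\label{cor:rank}
Given $G$ and $\T$, the winners and the Schulze ranking can be computed in $\Oh(e+m)$ time, and the $\sigma$-ranking in $\Oh(e+m\log m)$ time.
\end{corollary}
\begin{proof}
The tier of $v$ is the number of elements in a longest chain $v_1\succ\dots\succ v_i=v$. This is the maximum number of candidates on a path of $H$ that ends at $v$. One pass in topological order computes all these numbers.

For the $\sigma$-ranking, repeatedly delete a source of $H$. Take an auxiliary source if there is one, and otherwise take the $\sigma$-first source, using a heap. When there is no auxiliary source, the sources are exactly the remaining candidates that no remaining candidate beats.
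\end{proof}

It remains to compute $\T$. The next lemma is the decomposition behind~\cite{Tar83}, stated for several thresholds. Let $t_0<\dots<t_k$, and let $\Pa_j$ be the partition of $A$ into the SCCs of $G_{\ge t_j}$. Suppose that $\Pa_0=\{A\}$ and that $\Pa_k$ consists of singletons. For $j<k$ and $C\in\Pa_j\setminus\Pa_{j+1}$, the \emph{piece} $G_C$ is obtained from the induced subgraph $G[C]$ by contracting each class of $\Pa_{j+1}$ and deleting loops.

\begin{lemma}\label{lem:split}
The pieces have the following properties.
\begin{enumerate}
\item[(a)] If $C\in\Pa_j\setminus\Pa_{j+1}$, then $(G_C)_{\ge t_j}$ is strongly connected and $(G_C)_{\ge t_{j+1}}$ is acyclic.
\item[(b)] The hierarchy of $G$, with its levels, is obtained from the hierarchies of the pieces by identifying nodes that represent the same subset of $A$.
\item[(c)] Each edge lies in at most one piece, and $\sum_C(|V(G_C)|-1)=m-1$.
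\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_j\le t\le t_{j+1}$. A closed walk of $G_{\ge t}$ stays in one class of $\Pa_j$. Each class of $\Pa_{j+1}$ is strongly connected in $G_{\ge t}$, so contracting it preserves reachability. Hence the SCCs of $G_{\ge t}$ inside $C$ correspond to the SCCs of $(G_C)_{\ge t}$.

Taking $t=t_j$ and $t=t_{j+1}$ gives (a). By (a), thresholds outside $[t_j,t_{j+1}]$ add nothing to the hierarchy of $G_C$. That hierarchy is thus the part of $\T$ between $C$ and the classes of $\Pa_{j+1}$, which gives (b). An edge lies only in the piece of the smallest class containing both of its ends. The sum in (c) telescopes to $|\Pa_k|-|\Pa_0|$.
\end{proof}

\section{Finding All Winners and the Ranking}\label{sec:dense}

\begin{theorem}\label{thm:dense}
The hierarchy of a strongly connected comparison graph on $m$ vertices can be computed deterministically in $\Oh(m^2)$ time, using the weights only in comparisons.
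\end{theorem}

Define the \emph{balancing weight} $t^*$ of $G$ as the largest edge weight $t$ with $c(G_{\ge t})\le(m+1)/2$. It exists because the smallest weight gives one SCC. By maximality, and because the edgeless graph has $m>(m+1)/2$ components,
\begin{equation}\label{eq:balance}
c(G_{\ge t^*})\le\frac{m+1}{2}<c(G_{>t^*}).
\end{equation}
Algorithm~\ref{alg:dense} splits the graph at this weight.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Hierarchy}$(G)$}\label{alg:dense}
\lIf{$G$ has one vertex}{\KwRet{a single leaf}}
Find the balancing weight $t^*$\;
Compute the SCC partitions $\Pa_1$ of $G_{\ge t^*}$ and $\Pa_2$ of $G_{>t^*}$\;
Contract the classes of $\Pa_1$, delete loops, keep a heaviest edge of each parallel family, and recurse\;\label{ln:low}
For each $C\in\Pa_1\setminus\Pa_2$, form a node of level $t^*$ whose children are the classes of $\Pa_2$ inside $C$\;\label{ln:star}
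For each $X\in\Pa_2$ with $|X|\ge2$, recurse on $G[X]$\;\label{ln:high}
\KwRet{the tree obtained by identifying nodes that represent the same set}\;
\end{algorithm}

A binary search for $t^*$ tests $\Oh(\log m)$ threshold graphs, so a test may cost only $\Oh(m^2/\log m)$ on average. This is too little to read the graph. However, the total number of edge changes between successive tests is $\Oh(m^2)$, so we can afford to keep a compressed copy up to date.

\begin{lemma}\label{lem:compress}
After $\Oh(m^2)$ initialization time, we can maintain a simple digraph on $A$ so that inserting or deleting an edge takes $\Oh(1)$ time and counting the SCCs takes $\Oh(m^2/\log m)$ time.
\end{lemma}
\begin{proof}
Put $b=\lceil\frac12\log m\rceil$ and divide $A$ into $g=\lceil m/b\rceil$ groups of at most $b$ vertices. For each group and each subset $Q$ of it, create a helper vertex with an edge to every member of $Q$. Give each $u\in A$ one edge per group, leading to the helper of the set of out-neighbours of $u$ in that group.

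A vertex of $A$ reaches another in the helper graph if and only if it does so in the maintained graph. It therefore suffices to count the SCCs of the helper graph that meet $A$. The helper graph has size $\Oh(mg+g2^bb)=\Oh(m^2/\log m+m^{3/2})$, which gives the bound for counting.

Number the helpers of each group by the characteristic vectors of their subsets, and store the edges leaving $A$ in an $m\times g$ array. Inserting or deleting an edge adds a power of two to one entry, or subtracts one from it.
\end{proof}

\begin{lemma}\label{lem:search}
The balancing weight can be found in $\Oh(m^2)$ time.
\end{lemma}
\begin{proof}
We keep a list $Z$ of all edges whose weights lie in some interval containing $t^*$. The structure of Lemma~\ref{lem:compress} holds exactly the edges heavier than every edge of $Z$. Initially $Z$ contains all edges and the structure is empty.

In each round, find the median weight $z$ of $Z$. Insert the edges of $Z$ heavier than $z$ and compute $c(G_{>z})$. Then insert those of weight $z$ and compute $c(G_{\ge z})$. There are three cases.
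\begin{enumerate}
\item If $c(G_{\ge z})>(m+1)/2$, then $t^*<z$. Keep the insertions and restrict $Z$ to its edges lighter than $z$.
\item If $c(G_{>z})\le(m+1)/2$, then $t^*>z$. Undo the insertions of this round and restrict $Z$ to its edges heavier than $z$.
\item Otherwise $t^*=z$.
\end{enumerate}
The first two cases restore the invariant and at least halve $Z$. A round costs $\Oh(|Z|+m^2/\log m)$. There are $\Oh(\log m)$ rounds, and the sizes of $Z$ sum to $\Oh(m^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Apply Lemma~\ref{lem:split} with four thresholds: one below all weights, $t^*$, one just above $t^*$, and a larger one above all weights. Lines~\ref{ln:low} and~\ref{ln:high} handle the pieces of the first and last intervals. Keeping only a heaviest parallel edge does not affect reachability at any threshold. By part (a) of the lemma, each piece of the middle interval has the hierarchy built in Line~\ref{ln:star}. Part (b) now gives correctness.

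Define the size of an instance as its number of vertices minus one, and let $s=m-1\ge1$. By Lemma~\ref{lem:search}, the work outside recursive calls is at most $as^2$ for a constant $a$. By~\eqref{eq:balance}, the instance in Line~\ref{ln:low} has size $|\Pa_1|-1\le s/2$. The instances in Line~\ref{ln:high} have total size $m-|\Pa_2|<s/2$. So the sizes $s_i$ of the recursive calls satisfy $s_i\le s/2$ and $\sum_i s_i\le s$. By induction, the total time is at most
\[
as^2+\sum_i 2as_i^2\;\le\; as^2+2a\cdot\frac s2\cdot s\;=\;2as^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:dense} with Corollary~\ref{cor:rank}. This also gives the $\sigma$-ranking in $\Oh(m^2)$ time.
\end{proof}

The same tree evaluates a second voting rule. In \emph{Split Cycle}~\cite{HP23}, $u$ defeats $v$ if $w(u,v)>0$ and $(u,v)$ is not a lightest edge of any cycle of positive margins.

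\begin{corollary}
All Split Cycle defeats can be computed from the weighted majority graph in deterministic $\Oh(m^2)$ time.
\end{corollary}
\begin{proof}
A positive edge $(u,v)$ is a defeat exactly when $w(u,v)>B(v,u)$. Since $B(u,v)\ge w(u,v)$, this is equivalent to $w(u,v)>\min\{B(u,v),B(v,u)\}$. By Lemma~\ref{lem:order}, one ancestor query gives this minimum.
\end{proof}

\section{Sparse Comparison Graphs}\label{sec:sparse}

We now prove Theorem~\ref{thm:sparse}. Its assumption that the edges are sorted costs nothing for integer weights of absolute value $m^{\Oh(1)}$, by radix sort. The main step is the following lemma, in which the term $e$ has no factor depending on $k$.

\begin{lemma}\label{lem:nested}
Let $G$ be strongly connected, with parallel edges allowed and with weights in $\{0,\dots,k-1\}$. The SCC partitions of all the graphs $G_{\ge j}$ can be computed deterministically in $\Oh(e+k^2m\log m)$ time.
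\end{lemma}

For each $j\in\{0,\dots,k\}$ the algorithm keeps a partition $\Pa_j$ of $A$ into \emph{$j$-blocks}. We write $[v]_j$ for the $j$-block containing $v$. Blocks with different indices $j$ are separate objects, even if they are equal as sets. Initially $\Pa_0=\{A\}$ and all other blocks are singletons. For $j<k$, each $j$-block $C$ owns a stack $S(C)$ of $(j+1)$-blocks, initially empty.

Each vertex $u$ has a list $L(u)$, which initially holds its outgoing edges. A vertex is \emph{open} until the algorithm \emph{closes} it. A block is open if it contains an open vertex, and closed otherwise. While some vertex is open, let $h(v)$ be the largest $j$ for which $[v]_j$ is open.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{NestedSearch}$(G,k)$}\label{alg:nested}
\While{some vertex is open}{
  $C_0\gets A$\;
  \For{$j=0,\dots,k-1$}{
    \lIf{$S(C_j)$ is empty}{push onto it an open $(j+1)$-block contained in $C_j$}\label{ln:start}
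    $C_{j+1}\gets$ the top of $S(C_j)$\;
  }
  $u\gets$ the only vertex of $C_k$\;
  \While{$L(u)$ has a first edge $(u,v)$, and $[u]_i=[v]_i$ for $i=\min\{w(u,v),h(v)\}$}{
    Remove this edge from $L(u)$\;\label{ln:remove}
  }
  \eIf{$L(u)$ is empty}{
    Close $u$, and for each $j\ge1$ such that $C_j$ is now closed, pop $C_j$ from $S(C_{j-1})$\;\label{ln:close}
  }{
    Let $(u,v)$ be the first edge of $L(u)$, and let $j$ be the least index with $[v]_j\ne C_j$\;\label{ln:least}
    \eIf{$[v]_j$ is not on $S(C_{j-1})$}{
      Push $[v]_j$ onto $S(C_{j-1})$\;\label{ln:push}
    }{
      Replace $[v]_j$ and the blocks above it by their union, both on $S(C_{j-1})$ and in $\Pa_j$\;\label{ln:merge}
      Give the union the stack of one largest merged block, and discard the stacks of the others\;\label{ln:discard}
    }
  }
}
\end{algorithm}

In Algorithm~\ref{alg:nested}, each block runs a path-based search on its sub-blocks, and all these searches share the scan of the current vertex $u$. An edge leaves its list only when it has no further use at any threshold. When blocks merge, their searches cannot in general be joined into one path. We keep one search and discard the others.

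\begin{lemma}\label{lem:inv}
Between iterations of the outer loop, the following statements hold.
\begin{enumerate}
\item[(a)] Each $\Pa_{j+1}$ refines $\Pa_j$. Also, $\Pa_0=\{A\}$ and $\Pa_k$ consists of singletons.
\item[(b)] Every $j$-block lies inside an SCC of $G_{\ge j}$.
\item[(c)] The stack of a $j$-block $C$ consists of distinct open $(j+1)$-blocks inside $C$. The graph $G_{\ge j+1}$ has an edge from each of them to the one directly above it.
\end{enumerate}
\end{lemma}
\begin{proof}
The statements hold initially, and Line~\ref{ln:start} preserves them. It can be executed because each $C_j$ is open. In particular $u$ is open, and $C_j=[u]_j$ for all $j$. Closing $u$ can close only the blocks $C_j$. For $j\ge1$ each of these is on top of its stack, and Line~\ref{ln:close} pops it if it closes.

In Line~\ref{ln:least} we have $[u]_i\ne[v]_i$ for $i=\min\{w(u,v),h(v)\}$. Hence $1\le j\le i\le k-1$. It follows that $[v]_j$ is open, that it lies in $[v]_{j-1}=C_{j-1}$, and that $(u,v)$ is an edge of $G_{\ge j}$ from the top block $C_j$ to $[v]_j$. So Line~\ref{ln:push} preserves (c).

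In Line~\ref{ln:merge}, the edges from (c) together with $(u,v)$ join the merged blocks cyclically in $G_{\ge j}$. This preserves (b). The merged blocks all lie in $C_{j-1}$, which preserves (a). Finally, (c) still holds for the shortened stack $S(C_{j-1})$ and for the stack inherited by the union.
\end{proof}

\begin{lemma}\label{lem:correct}
When Algorithm~\ref{alg:nested} stops, $\Pa_j$ is the SCC partition of $G_{\ge j}$ for every $j$.
\end{lemma}
\begin{proof}
Fix $j$. Only open blocks are merged, so a closed block is final. Order the final $j$-blocks by the time at which they close.

Let $(u,v)$ be an edge of $G_{\ge j}$ between different final $j$-blocks. It was removed in Line~\ref{ln:remove} while $u$ was open. At that time $[u]_i=[v]_i$ for $i=\min\{w(u,v),h(v)\}$, whereas $[u]_j\ne[v]_j$. Thus $i<j\le w(u,v)$, which forces $h(v)<j$. So the $j$-block of $v$ was already closed, and it precedes the block of $u$.

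Contracting the final $j$-blocks in $G_{\ge j}$ therefore leaves no cycle through two or more of them. Together with Lemma~\ref{lem:inv}(b), this shows that they are the SCCs.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:nested} stops after $\Oh(e+k^2m\log m)$ time.
\end{lemma}
\begin{proof}
Store $[v]_j$ and $h(v)$ in arrays. Each block stores its size, a list of its vertices, a doubly linked list of its open vertices, and a flag telling whether it is on a stack. The test before Line~\ref{ln:remove} then takes constant time, and all edge removals cost $\Oh(e)$. Merging open blocks does not change $h$. When a block closes, we update $h$ on its vertices. This costs $\Oh(km)$ in total.

In a merge, call the block whose stack is kept \emph{retained}. The union takes its name, and we relabel the vertices of the other blocks. Whenever a vertex is relabelled at index $j$, the size of its $j$-block at least doubles. So the sizes of the non-retained blocks, summed over all merges, are at most $km\log m$. This bounds the relabelling. It also bounds the number of stack entries discarded in Line~\ref{ln:discard}, since a stack has no more entries than its owner has vertices.

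At most $km$ entries are popped in Line~\ref{ln:close}. A merge of $q\ge2$ blocks shortens a stack by $q-1$ and reduces the number of blocks by $q-1$. So there are at most $km$ merges, and they remove at most $km$ entries. At any time, the stacks hold at most $km$ entries. Consequently there are $\Oh(km\log m)$ pushes.

Every iteration of the outer loop closes a vertex, pushes a block or merges blocks. Hence there are $\Oh(km\log m)$ iterations. Each takes $\Oh(k)$ time beyond the work already counted.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} prove Lemma~\ref{lem:nested}. If only the winners are wanted, a simpler algorithm is almost linear at every density.

\begin{proposition}\label{prop:winners}
If the edges are given in order of weight, all winners can be found deterministically in $\Oh((e+m)\alpha(m))$ time.
\end{proposition}
\begin{proof}
We have $u\succ v$ exactly when, in some $G_{\ge t}$, vertex $u$ reaches $v$ but $v$ does not reach $u$. So $v$ is a winner if and only if, for every $t$, it lies in a \emph{source} SCC of $G_{\ge t}$, meaning one that no edge enters.

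Insert the edges by decreasing weight, in batches of equal weight. Maintain a partition of $A$ into \emph{clusters}, each strongly connected through inserted edges, and a rooted forest on the clusters. Each non-root cluster has a designated inserted edge that enters it from its parent. Every other inserted edge either lies inside a cluster or is on the \emph{waiting list} of the cluster containing its head. Initially all clusters are singleton roots.

Add each batch to the waiting lists. Then, as long as some root $R$ has a waiting edge $(x,y)$, remove this edge from the list and proceed as follows.
\begin{enumerate}
\item If $x\in R$, do nothing.
\item If $x$ is in another tree, make the cluster of $x$ the parent of $R$, with designated edge $(x,y)$.
\item Otherwise, the tree path from $R$ to the cluster of $x$ closes a cycle with $(x,y)$. Unite the clusters on this path into one root and concatenate their waiting lists.
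\end{enumerate}
When this loop ends, no inserted edge enters a root, and every other cluster is reachable from a root. Thus the roots are exactly the source SCCs. We then mark all vertices in non-root clusters. After the last batch, the unmarked vertices are the winners.

Use one union--find structure for the clusters and one for the trees. The parent of a cluster is found from the tail of its designated edge. Each edge leaves a waiting list at most once, and each walk in case 3 is paid for by the unions it causes. For marking, every cluster keeps a list of its unmarked vertices, and these lists are concatenated in case 3. After a batch we need only empty the lists of clusters that received a parent during that batch and still have one. In total there are $\Oh(e+m)$ union--find operations and $\Oh(e+m)$ other steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Replace the weights by their ranks, which lie in $\{0,\dots,m^2-1\}$. Put
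\[
k=\max\Bigl\{2,\Bigl\lfloor\sqrt{e/(m\log m)}\Bigr\rfloor\Bigr\},
\]
so that $k\le m$ and $\log k=\Theta(\log d)$. A recursive instance is a strongly connected graph with at least two vertices and with integer weights in an interval $[a,a+k^r)$. We start with $a=0$ and $r=\lceil\log_k m^2\rceil$.

If $r=0$, the hierarchy is a root of level $a$ whose children are the vertices. Otherwise let $t_j=a+jk^{r-1}$ for $0\le j\le k$, and compute the SCC partitions at these thresholds. For $k>2$ we apply Lemma~\ref{lem:nested} to the weights $\lfloor(w-a)/k^{r-1}\rfloor$. For $k=2$ one ordinary SCC computation suffices. The classes of the partitions form a tree of depth $k$. One lowest common ancestor query in this tree sends each edge to its piece in Lemma~\ref{lem:split}.

In a piece belonging to $[t_j,t_{j+1})$, delete the edges lighter than $t_j$ and lower all weights above $t_{j+1}-1$ to that value. By Lemma~\ref{lem:split}(a), this preserves the hierarchy of the piece and its levels. We recurse on the pieces and combine the results by Lemma~\ref{lem:split}(b).

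By Lemma~\ref{lem:split}(c), the instances at any one depth have at most $e$ edges and at most $2m$ vertices in total. They cost $\Oh(e+k^2m\log m)=\Oh(e)$ if $k>2$, and $\Oh(e+m)$ if $k=2$. There are $\Oh(\log m/\log d)$ depths, which gives the bound for the hierarchy. Corollary~\ref{cor:rank} gives the ranking, and Proposition~\ref{prop:winners} gives the last claim.
\end{proof}

\section{Lower Bounds}

\begin{theorem}\label{thm:query}
Let $m\ge6$. Suppose that a randomized algorithm finds a Schulze winner with probability at least $2/3$ on every weighted majority graph with $m$ candidates. Then in the worst case it reads at least $\lfloor m^2/4\rfloor/3$ margins. The same holds for deciding whether a given candidate is a winner.
\end{theorem}
\begin{proof}
Divide $A$ into sets $U$ and $U'$ of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$, and put $N=|U||U'|=\lfloor m^2/4\rfloor$. In each set, fix a directed Hamiltonian cycle with margins $2$. Choose a uniformly random pair $(x,y)\in U\times U'$, and set $w(x,y)=\pm2$ with an independent uniform sign. Reverse edges have the opposite margins, and all remaining margins are $0$.

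Suppose that $w(x,y)=2$. Then $B(u,v)=2$ for all $u\in U$ and $v\ne u$, while no positive edge leaves $U'$. So the set of winners is $U$. Symmetrically, it is $U'$ if $w(x,y)=-2$. A correct answer to either problem thus reveals the sign.

Fix the random bits of an algorithm that reads at most $q\le N$ margins. As long as it sees only zeros between $U$ and $U'$, it follows one fixed sequence of queries. This sequence includes the pair $\{x,y\}$ with probability at most $q/N$. If it does not, the answer is independent of the sign. The success probability is therefore at most $\frac12+\frac{q}{2N}$, which forces $q\ge N/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bmm}]
An $\Oh(r^\beta)$ algorithm for Boolean matrix multiplication gives an $\Oh(r^\beta)$ algorithm for the transitive closure of an $r$-vertex digraph~\cite{FM71,Mun71}. By Theorem~\ref{thm:dense} and Proposition~\ref{prop:dag}, we can build $H$ in $\Oh(m^2)$ time. It has at most $3m$ vertices, and its transitive closure contains the required table.

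Conversely, let $P$ and $Q$ be $r\times r$ Boolean matrices. Take $3r$ candidates $x_i,y_i,z_i$, for $1\le i\le r$. Set $w(x_i,y_p)=2$ if $P_{ip}=1$, and $w(y_p,z_j)=2$ if $Q_{pj}=1$. Give the reverse edges margin $-2$ and all remaining edges margin $0$. No positive edge leaves $z_j$, and $w(z_j,x_i)=w(x_i,z_j)=0$. Hence $B(z_j,x_i)=0$. Moreover, $B(x_i,z_j)$ equals $2$ if $P_{ip}=Q_{pj}=1$ for some $p$, and equals $0$ otherwise. So $x_i\succ z_j$ if and only if the Boolean product $PQ$ has a $1$ in position $(i,j)$.
\end{proof}

\section{Conclusions}

Given the weighted majority graph, finding one Schulze winner, finding all winners and ranking all candidates each have complexity $\Theta(m^2)$, with or without randomization. Tabulating all pairwise outcomes has the complexity of Boolean matrix multiplication. When the input consists of ballots, the whole ranking costs only $\Oh(m^2)$ more than the tally, and the conditional lower bounds of~\cite{SVX21} continue to apply.

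Our bounds are not known to be tight for very sparse comparison graphs. When $e=m^{1+o(1)}$, the bound for the ranking in Theorem~\ref{thm:sparse} is superlinear, and when $e=\Oh(m\log m)$ it is no better than Tarjan's. We leave open whether the hierarchy can always be computed in $\Oh(e+m\log m)$ time.

\end{document}
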